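\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{A short proof of positive speed and of the return probability bounds
on hyperbolic half planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Nachmias and Ray proved that the simple random walk on a hyperbolic
domain Markov triangulation of the half plane moves away from the boundary
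linearly, and that its return probability at time $n$ is
$\exp(-\Theta(n^{1/3}))$. We give short proofs of both results, starting
from the law of the map. The speed and the upper bound follow together from
one $\ell^p$ estimate for a killed walk, with $p=n^{2/3}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the simple random walk on the half planar triangulations
of Angel and Ray \cite{AR}. Their laws $\H_\alpha$ are indexed by
$\alpha\in[0,1)$. For $\alpha>2/3$, Ray \cite{Ray} showed that the maps grow
exponentially and have anchored expansion. Their degrees are unbounded,
however, and they contain arbitrarily long tubes which hold up the walk. The
two main theorems of Angel, Nachmias and Ray \cite{ANR} describe the walk in
this regime, and our aim is to prove them more simply.

Fix $\alpha\in(2/3,1)$. Let $H$ have law $\H_\alpha$, with boundary
$\partial H$, root vertex $\rho$ and graph distance $d$. Let $(X_n)$ be the
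simple random walk from $\rho$. We write $\bP_H$ for its law given $H$, and
$\P$ for the joint law of the map and the walk.

\begin{thm}[\cite{ANR}]\label{T:speed}
Almost surely,
\[
\liminf_{n\to\infty}\frac{d(X_n,\partial H)}{n}>0 .
\]
\end{thm}

\begin{thm}[\cite{ANR}]\label{T:return}
There are $c,C>0$, depending only on $\alpha$, such that almost surely, for
all large $n$,
\[
e^{-Cn^{1/3}}\le \bP_H(X_n=\rho)\le e^{-cn^{1/3}} .
\]
\end{thm}

We obtain Theorem~\ref{T:speed} and the upper bound of
Theorem~\ref{T:return} from a single stronger statement.

\begin{thm}\label{T:main}
There are $\delta,c,C>0$, depending only on $\alpha$, such that for all $n$,
\[
\P\big(d(X_n,\partial H)\le\delta n\big)\le Ce^{-cn^{1/3}} .
\]
\end{thm}

\subsection{Half planar maps}\label{sec:maps}

Our maps may have multiple edges but have no loops. A \textbf{half planar
triangulation} is a locally finite map whose triangular faces tile
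$\R\times\R_+$ without accumulation points. Its boundary is the bi-infinite
simple path $\R\times\{0\}$, and the lower half plane is the external face.
The root is an oriented boundary edge, starting at $\rho$.

A \textbf{disc} in $H$ is a finite sub-map $Q$ which is a triangulation of a
simple polygon and whose intersection with $\partial H$ is a segment with at
least one edge. If this segment contains the edge $a$, we call $Q$ a disc
\textbf{at} $a$. The triangles outside $Q$, with their edges and vertices,
form a half planar triangulation $H\setminus Q$. Put
$\beta=\alpha(1-\alpha)/2$. The following description of $\H_\alpha$ can
serve as its definition.

\begin{thm}[{\cite[Section 3]{AR}}]\label{T:law}
The law $\H_\alpha$ is invariant under translation of the root along the
boundary. Fix a triangulation $Q$ of a polygon with $F$ triangles, a marked
segment of its boundary, and a segment of $\partial H$ of the same length.
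Let $V$ be the number of vertices of $Q$ off the marked segment. Then $Q$
occurs as a disc in $H$, meeting $\partial H$ exactly along these segments,
with probability
\begin{equation}\label{eq:law}
\alpha^{V}\beta^{F-V}.
\end{equation}
Given this event, $H\setminus Q$ has law $\H_\alpha$ (the domain Markov
property).
\end{thm}

The only other result on maps that we quote is the classical enumeration
formula \eqref{eq:Z}.

\subsection{About the proofs}

Vir\'ag \cite{Virag} proved that on graphs of bounded degree, anchored
expansion implies positive speed and a heat kernel bound $\exp(-cn^{1/3})$.
He splits the graph into ``islands'' and an expanding ``ocean'', and studies
the walk induced on the ocean. This method has been carried over to
stationary random graphs by Benjamini, Paquette and Pfeffer \cite{BPP}, and
recently to annealed return probabilities on general supercritical
Galton--Watson trees by Heydenreich, M\"uller and Terveer \cite{HMT}.

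The only earlier proof of Theorem~\ref{T:speed} that we know is the one in
\cite{ANR}. It has four stages. Vir\'ag's method gives a displacement of at
least $cn/\log^3n$. The Carne--Varopoulos bound and an estimate on distances
along $\partial H$ then show that the walk eventually avoids the boundary.
Next, $H$ is coupled with Curien's full plane triangulation, so that his
theorem on positive speed \cite{Curien} can be transferred to $H$. Finally, a
second use of Carne--Varopoulos gives the distance from the boundary.

We replace all four stages by one inequality. Kill the walk when it meets a
connected set of volume at least $K$ with a small boundary. As in \cite{ANR},
peeling along the walk shows that this happens by time $n$ with probability
at most $Cne^{-cK}$. By Cheeger's inequality the killed walk decays in
$\ell^2$ at rate $c/K^2$, so it is in a set $B$ at time $n$ with probability
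at most $|B|^{1/2}e^{-cn/K^2}$. For large $K$ this says nothing about sets of
exponential volume. Our main observation is that the decay rate is still
$c/K^2$ in $\ell^p$ with $p=K^2$. The bound becomes
\[
CK^2\exp\Big(\frac{\log|B|-cn}{K^2}\Big),
\]
which is small even when $|B|=e^{cn/2}$. Taking $K=n^{1/3}$ leads to
Theorem~\ref{T:main}.

The $\ell^p$ estimate comes from the level sets of a Green potential. The
closest earlier argument is that of Delmotte and Rau \cite{DR}; see also
Lyons, Morris and Schramm \cite{LMS}. Delmotte and Rau use level sets of the
Green function to show that, under anchored expansion, the expected time
spent in $B$ is $O(\log|B|)$. This controls the limsup speed but not the
liminf. For mixing times, expansion of connected sets was exploited by
Fountoulakis and Reed \cite{FR}.

For the lower bound in Theorem~\ref{T:return} we keep the idea, from
\cite{ANR}, of holding the walk in a tube of length about $n^{1/3}$. There
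the walk is forced along a path to the tube, which requires a bound on the
degrees along all paths. Instead we look for the tube where the walk is most
likely to go, by always peeling at a vertex of largest harmonic measure.

\paragraph{Conventions:}
The positive constants $c,C$ depend only on $\alpha$ and may differ between
occurrences.

\paragraph{Organization:}
Section~\ref{sec:back} sets up peeling and proves the two geometric estimates
that we need. Theorems~\ref{T:main} and~\ref{T:speed} are proved in
Section~\ref{sec:speed}, and Theorem~\ref{T:return} in
Section~\ref{sec:return}. Section~\ref{sec:comments} contains some remarks.

\section{Background}\label{sec:back}

The two lemmas of this section are variants of Ray's estimates on anchored
expansion and volume growth \cite{Ray}. We claim no novelty for them or their
proofs, and include them to keep the argument complete.

\subsection{Graph notation}

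The \textbf{volume} of a set $S$ of vertices is $|S|=\sum_{x\in S}\deg(x)$,
and $|\partial S|$ is the number of edges with exactly one endpoint in $S$.
We write $\#$ for cardinality, $B_r(x)=\{y:d(x,y)\le r\}$, and
$\|f\|_p^p=\sum_x\deg(x)|f(x)|^p$.

Two triangles are adjacent if they share an edge. For a set $A$ of triangles,
$\partial^*A$ is the set of edges between a triangle in $A$ and a triangle
not in $A$. In particular it contains no edge of $\partial H$.

If $S$ is a finite set of vertices and $A(S)$ is the set of triangles with a
vertex in $S$, then
\begin{equation}\label{eq:dual}
|S|\le 6\,\#A(S),\qquad \#\partial^*A(S)\le|\partial S| .
\end{equation}
Indeed, a vertex $x$ lies on at least $\deg(x)-1\ge\deg(x)/2$ triangles,
which gives the first inequality. For the second, a triangle of $A(S)$ with a
side in $\partial^*A(S)$ has its other two sides in $\partial S$, and each
edge lies on at most two triangles. Note also that $A(S)$ is connected if $S$
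is.

\subsection{Expansion}

Let $\phi_{k,m}$ be the number of rooted triangulations of an $m$-gon with
$k$ internal vertices, with the convention $\phi_{0,2}=1$. For $m\ge0$ and
$q=\theta(1-2\theta)^2$ with $0\le\theta\le1/6$, we have (see \cite{GJ} or
\cite[Section 2.1]{AR})
\begin{equation}\label{eq:Z}
\sum_{k\ge0}\phi_{k,m+2}\,q^k
=\frac{(1-6\theta)m+2-6\theta}{(1-2\theta)^{2m+2}}\cdot
\frac{(2m)!}{m!\,(m+2)!}
\le\frac{4^m}{(1-2\theta)^{2m+2}} .
\end{equation}
The value $q=\alpha\beta$ corresponds to $\theta=(1-\alpha)/2$. Since
$\alpha>2/3$, both $\theta<1/6$ and
$4\beta/(1-2\theta)^2=2(1-\alpha)/\alpha<1$. By continuity,
$\sum_{m,k}\phi_{k,m+2}(\beta z)^m(\alpha\beta z^2)^k$ is finite for some
$z>1$. Hence, for all $F$,
\begin{equation}\label{eq:tail}
\sum_{m+2k=F}\phi_{k,m+2}\,\beta^m(\alpha\beta)^k\le Cz^{-F}.
\end{equation}
Fix $\varepsilon\in(0,1)$ with $(\alpha/\beta)^\varepsilon<z$. For a boundary
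edge $a$, let $Y(H,a)$ be the supremum of $\#A$ over all finite connected
sets $A$ of triangles which contain the triangle at $a$ and satisfy
\begin{equation}\label{eq:small}
\#\partial^*A\le\varepsilon\,\#A+2 .
\end{equation}
The law of $Y=Y(H,a)$ does not depend on $a$.

\begin{lemma}\label{L:expansion}
For all $t$ we have $\P(Y\ge t)\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
We first fill in the holes of a set $A$ as above. One component $O$ of the
triangles outside $A$ contains all but finitely many triangles. Let
$Q\supseteq A$ consist of the triangles not in $O$. Then $Q$ is connected and
$\partial^*Q\subseteq\partial^*A$. The other faces, namely $O$ and the
external face, are also connected. By the duality between minimal cuts and
cycles, $Q$ is bounded by a simple cycle. If $Q$ contains two vertices of
$\partial H$, then it separates the boundary edges between them from
infinity, so the triangles at those edges are not in $O$. Thus $Q$ is a disc
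at $a$ which satisfies \eqref{eq:small}.

It remains to count such discs. Rooted at $a$, a disc $Q$ with $F$ triangles
is a triangulation of an $(m+2)$-gon with $k$ internal vertices, where
$m+2k=F$. There are at most $(F+2)^2$ choices for the segment that it shares
with $\partial H$. If $\ell=\#\partial^*Q$ sides of the polygon are off this
segment, then $V=k+\ell-1$, and \eqref{eq:law} equals
$(\alpha/\beta)^{\ell-1}\beta^m(\alpha\beta)^k$. Since $\alpha>\beta$ and
$\ell\le\varepsilon F+2$, \eqref{eq:tail} gives
\[
\P(Y\ge t)\le C\sum_{F\ge t}(F+2)^2(\alpha/\beta)^{\varepsilon F+1}z^{-F}
\le Ce^{-ct}.\qedhere
\]
\end{proof}

\subsection{Peeling}\label{sec:peeling}

We explore $H$ by peeling \cite{Angel,AR}. Initially the unexplored map is
$H_0=H$ and the revealed region is $R_0=\{\rho\}$. After $k$ steps, the
\textbf{frontier} $U_k$ is the set of vertices common to $R_k$ and $H_k$. It
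lies on $\partial H_k$.

At step $k$ we choose a vertex $x_k\in U_{k-1}$, using only what has been
revealed and randomness independent of $H$. Let $a_k$ be the edge of
$\partial H_{k-1}$ to the right of $x_k$. To \textbf{peel at} $x_k$ is to
reveal the disc $Q_k$ formed by the triangle of $H_{k-1}$ at $a_k$ and the
finite region, if any, which this triangle cuts off. We set
$R_k=R_{k-1}\cup Q_k$ and $H_k=H_{k-1}\setminus Q_k$. Only vertices of the
peeled triangle can join the frontier, so $\#U_k\le2k+1$.

Let $Y_k=Y(H_{k-1},a_k)$. In $H_{k-1}$ we have $\#\partial^*Q_k\le2$, and so
$\#Q_k\le Y_k$. By Theorem~\ref{T:law}, given the past, $H_{k-1}$ rooted at
$a_k$ has law $\H_\alpha$. Suppose we stop after $N$ steps, where the
decision to make a step is taken before that step. Then for any function
$\psi\ge0$,
\begin{equation}\label{eq:wald}
\E\sum_{k=1}^N\psi(Y_k)=\E N\cdot\E\psi(Y).
\end{equation}

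Let $W_k$ be the set of \textbf{swallowed} vertices, meaning those not in
$H_k$. All triangles and edges at these vertices lie in $R_k$. In particular,
the first vertex outside $W_k$ on a path from $\rho$ is in $U_k$. Moreover,
\eqref{eq:dual}, \eqref{eq:wald} and Lemma~\ref{L:expansion} give
\begin{equation}\label{eq:W}
\E|W_N|\le6\,\E N\cdot\E Y\le C\,\E N .
\end{equation}
When we peel at $x$, with probability $\beta$ both boundary edges at $x$ are
sides of the new triangle, and then $x$ is swallowed. So we can swallow any
frontier vertex by peeling at it repeatedly, and given the past this takes at
most $1/\beta$ steps on average.

\begin{lemma}\label{L:volume}
There is $b>1$ such that $\E|B_r(\rho)|\le b^{r+1}$ for all integers $r\ge0$.
\end{lemma}

\begin{proof}
Peel in rounds. In each round, swallow all the vertices that were on the
frontier when the round began. If $N_r$ is the number of steps in the first
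$r$ rounds, then $N_0=0$ and $\E N_{r+1}\le\E N_r+(2\E N_r+1)/\beta$. By
induction, $B_r(\rho)$ is swallowed after $r+1$ rounds. Now apply
\eqref{eq:W}.
\end{proof}

\section{Positive speed away from the boundary}\label{sec:speed}

Put $i=\varepsilon/6$, and let $K\ge2$. Call a vertex \textbf{$K$-good} if
every finite connected set $S$ which contains it and has $|S|\ge K$ satisfies
$|\partial S|\ge i|S|$. We first show that the walk is likely to see only
good vertices, and then estimate the walk killed outside them.

\subsection{Avoiding bad vertices}

The next lemma corresponds to the bound on visited islands in
\cite[Section 3]{ANR}. Like that bound, it uses the peeling along a random
walk of Benjamini and Curien \cite{BC}.

\begin{lemma}\label{L:good}
For $n\ge1$, the probability that $X_0,\dots,X_n$ are not all $K$-good is at
most $Cne^{-cK}$.
\end{lemma}

\begin{proof}
For $t=0,\dots,n$ in turn, swallow $X_t$ if it is not yet swallowed. All
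edges at $X_t$ are then known, and we choose one uniformly to obtain
$X_{t+1}$. The total number $N$ of peeling steps satisfies
$\E N\le(n+1)/\beta$.

Suppose that some $X_t$ with $t\le n$ lies in a finite connected set $S$ with
$|S|\ge K$ and $|\partial S|<i|S|$. By \eqref{eq:dual}, the connected set
$A=A(S)$ has $\#A\ge K/6$ and $\#\partial^*A\le\varepsilon\,\#A$. Since $X_t$
is swallowed, there is a first step $k\le N$ which reveals a triangle of $A$.
Then $A\cup Q_k$ is a connected set of triangles of $H_{k-1}$ containing the
triangle at $a_k$. Its boundary in $H_{k-1}$ has at most
$\varepsilon\,\#A+2$ edges, so $Y_k\ge K/6$. By \eqref{eq:wald} and
Lemma~\ref{L:expansion}, the expected number of such steps is
$\E N\cdot\P(Y\ge K/6)\le Cne^{-cK}$.
\end{proof}

\subsection{The killed walk}\label{sec:killed}

This subsection is deterministic. It applies to any infinite, connected,
locally finite graph and any $i\in(0,1]$.

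Let $P$ be the transition operator of the walk. For a set $D$ of vertices let
$P_Df=\one_DP(\one_Df)$. For finite $D$, the Green operator is
$\cG_Df=\sum_{n\ge0}P_D^n(\one_Df)$. Thus $u=\cG_Df$ is the unique function
which vanishes off $D$ and satisfies $(I-P)u=f$ on $D$.

\begin{lemma}\label{L:green}
Let $D$ be a finite set of $K$-good vertices. For all $p\ge2$ and $f\ge0$,
\[
\|\cG_Df\|_p\le\Big(\frac{2p}{i^2}+K^2\Big)\|f\|_p .
\]
\end{lemma}

It is essential that $p$ and $K^2$ are added here and not multiplied.

\begin{proof}
Let $u=\cG_Df$. We cut off the peaks of $u$ that have volume less than $K$,
by setting
\[
v(x)=\max\Big\{\min_Su\ :\ S\text{ finite and connected},\ x\in S,\
|S|\ge K\Big\}.
\]
(In image analysis this is called an area opening.) Then $0\le v\le u$, and
$v$ has two properties.
\begin{itemize}
\item[(a)] For $t\ge0$ we have $|\partial\{v>t\}|\ge i\,|\{v>t\}|$. Indeed,
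$v\ge v(x)$ on an optimal set for $x$. So each component of $\{v>t\}$ has
volume at least $K$, and it lies in $D$.
\item[(b)] If $x,y$ are neighbours and $v(x)>v(y)$, then $v(y)=u(y)$. Indeed,
adding $y$ to an optimal set for $x$ shows that $v(y)\ge\min\{v(x),u(y)\}$.
\end{itemize}
We bound $v$ and $u-v$ separately.

\medskip\noindent\emph{The bound on $v$.}
We follow the usual proof of Cheeger's inequality \cite{Dodziuk}, with the
standard $\ell^p$ test function $v^{p-1}$. Label the endpoints $e^+,e^-$ of
each edge $e$ so that $v(e^+)\ge v(e^-)$, and write
$\nabla g(e)=g(e^+)-g(e^-)$. By (a),
\[
i\|v\|_p^p=i\int_0^\infty|\{v^p>t\}|\,dt
\le\int_0^\infty|\partial\{v^p>t\}|\,dt=\sum_e\nabla(v^p).
\]
For $s\ge t\ge0$ we have $s^p-t^p\le ps^{p-1}(s-t)$ and, since $p\ge2$, also
$s^p-t^p\le2s(s^{p-1}-t^{p-1})$. Multiplying these gives
$(\nabla(v^p))^2\le2p\,v(e^+)^p\,\nabla v\,\nabla(v^{p-1})$ on each edge. As
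$\sum_ev(e^+)^p\le\|v\|_p^p$, the Cauchy--Schwarz inequality yields
\[
i^2\|v\|_p^p\le2p\sum_e\nabla v\,\nabla(v^{p-1}).
\]
By (b), $\nabla v\le\nabla u$ on every edge where $\nabla v>0$. Summation by
parts and H\"older's inequality therefore bound the last sum by
\[
\sum_e\nabla u\,\nabla(v^{p-1})=\sum_{x\in D}\deg(x)f(x)v(x)^{p-1}
\le\|f\|_p\|v\|_p^{p-1}.
\]
Hence $\|v\|_p\le2p\,i^{-2}\|f\|_p$.

\medskip\noindent\emph{The bound on $u-v$.}
Let $T=\{u>v\}\subseteq D$. By (b), no vertex of $T$ has a neighbour with a
larger value of $v$. This has two consequences. First, $(I-P)v\ge0$ on $T$,
so $(I-P)(u-v)\le f$ on $T$. Since $u-v$ vanishes off $T$, we get
$u-v\le\cG_Tf$. Second, $v$ is constant on each component $S$ of $T$. This
constant is less than $\min_Su$, so $|S|<K$ by the definition of $v$.

The expected number of visits to $y\in S$ before the walk leaves $S$ is at
most $\deg(y)$ times the effective resistance from $y$ to the complement of
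$S$ (see \cite[Chapter 2]{LP}). This resistance is at most the distance from
$y$ to the complement, which is at most $K$. Summing over $y\in S$ gives
$\cG_T\one\le K^2$. By Jensen's inequality and then reversibility,
\[
\|\cG_Tf\|_p^p\le K^{2(p-1)}\|\cG_T(f^p)\|_1
=K^{2(p-1)}\|f^p\,\cG_T\one\|_1\le K^{2p}\|f\|_p^p .
\]
Hence $\|u-v\|_p\le K^2\|f\|_p$.
\end{proof}

\begin{prop}\label{P:decay}
Let $D$ be any set of $K$-good vertices, and put $p=K^2$ and
$\lambda=i^2/(6K^2)$. For all $n\ge1$ and $f\ge0$,
\[
\|P_D^nf\|_p\le\lambda^{-1}e^{-\lambda n}\|f\|_p .
\]
\end{prop}

\begin{proof}
We may assume that $f$ vanishes off $D$ and, by monotone convergence, that
$D$ is finite. By Lemma~\ref{L:green}, $\cG_D$ has norm at most
$3K^2/i^2=1/(2\lambda)$ on $\ell^p$. So the function
\[
w=\sum_{k\ge0}\lambda^k\,\cG_D^{k+1}f
\]
satisfies $w\ge f$ and $\|w\|_p\le\lambda^{-1}\|f\|_p$. Also
$(I-P_D)w=f+\lambda w$, so $P_Dw\le(1-\lambda)w$. Therefore
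$P_D^nf\le P_D^nw\le(1-\lambda)^nw$.
\end{proof}

\subsection{Leaving the boundary}

The vertices within distance $\delta n$ of $\partial H$ form an infinite
set. Averaging over the starting point shows that only its volume per
boundary vertex matters.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $n\ge8$. Take $K=n^{1/3}$, so that $p=n^{2/3}$ and
$\lambda n=i^2n^{1/3}/6$ in Proposition~\ref{P:decay}. Let $D$ be the set of
all $K$-good vertices of $H$, which does not depend on the root. With $b$
from Lemma~\ref{L:volume}, set $\delta=i^2/(12\log b)$ and
$r=\lfloor\delta n\rfloor$.

List the boundary vertices in order as $(\rho_j)_{j\in\Z}$, with
$\rho_0=\rho$. For an integer $L\ge1$ put
\[
S_{j,L}=\bigcup_{|l-j|\le L}B_r(\rho_l),\qquad
\xi_{j,L}=\big(P_D^n\one_{S_{j,L}}\big)(\rho_j).
\]
If $|j|\le L$ then $S_{j,L}\subseteq S_{0,2L}$. So by
Proposition~\ref{P:decay},
\[
\sum_{|j|\le L}\xi_{j,L}^p\le\|P_D^n\one_{S_{0,2L}}\|_p^p
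\le(\lambda^{-1}e^{-\lambda n})^p\,|S_{0,2L}| .
\]
Take expectations. By translation invariance the $2L+1$ terms on the left
have the same law, and $\E|S_{0,2L}|\le(4L+1)b^{r+1}$. Hence
\[
\E\xi_{0,L}\le(\E\xi_{0,L}^p)^{1/p}
\le\lambda^{-1}e^{-\lambda n}(2b^{r+1})^{1/p}
\le Cn^{2/3}e^{-i^2n^{1/3}/12}.
\]
As $L\to\infty$, the left side increases to the probability that
$X_0,\dots,X_n\in D$ and $d(X_n,\partial H)\le\delta n$. By
Lemma~\ref{L:good}, the walk visits the complement of $D$ by time $n$ with
probability at most $Cne^{-cn^{1/3}}$. Adding the two bounds proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:speed}]
By Theorem~\ref{T:main} and the Borel--Cantelli lemma, almost surely
$d(X_n,\partial H)>\delta n$ for all large $n$.
\end{proof}

\section{Return probabilities}\label{sec:return}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{T:return}, upper bound]
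Since $\rho\in\partial H$, Theorem~\ref{T:main} gives
$\E\,\bP_H(X_n=\rho)\le Ce^{-cn^{1/3}}$. So
$\sum_ne^{cn^{1/3}/2}\,\bP_H(X_n=\rho)$ has finite expectation, and almost
surely its terms are eventually less than $1$.
\end{proof}

\subsection{Lower bound: traps}

Start with a $2$-gon with vertices $z_0,z_1$. For $j=2,\dots,2m-1$, put a new
vertex $z_j$ inside the $2$-gon $z_{j-2}z_{j-1}$, and join it to $z_{j-2}$ by
one edge and to $z_{j-1}$ by two. This creates two triangles and a new
$2$-gon $z_{j-1}z_j$. Finally, put $z_{2m}$ inside the last $2$-gon and join
it once to each of the two vertices. Call the result a \textbf{trap of order
$m$}.

We say that peeling step $k$ \textbf{finds} this trap if the third vertex of
the peeled triangle is the left neighbour $z_0$ of $z_1=x_k$ on
$\partial H_{k-1}$, and the $2$-gon cut off is filled with the trap. Such a
step swallows $z_1,\dots,z_{2m}$. By \eqref{eq:law}, its probability given
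the past is
\begin{equation}\label{eq:find}
\alpha^{2m-1}\beta^{2m}\ge(\alpha\beta)^{2m}.
\end{equation}

\begin{lemma}\label{L:trap}
Suppose $H$ contains a trap of order $m$, where $m$ is large. The walk from
$z_1$ stays in $\{z_1,\dots,z_{2m}\}$ for $m^3$ steps with probability at
least $e^{-Cm}/\deg(z_1)$.
\end{lemma}

\begin{proof}
From $z_j$ with $2\le j\le2m-2$, the index changes by $\pm1$ with probability
$1/3$ each and by $\pm2$ with probability $1/6$ each. So the walk begins with
$z_1,z_2,\dots,z_m$ with probability at least $3^{-m}/\deg(z_1)$. By
Donsker's theorem, from any point of $[m/2,3m/2]$ the index has probability
at least $c$ of staying in $[2,2m-2]$ for $m^2$ steps and ending in
$[m/2,3m/2]$. Use this $m$ times.
\end{proof}

\subsection{Lower bound: following the harmonic measure}

\begin{proof}[Proof of Theorem~\ref{T:return}, lower bound]
Consider the first vertex outside the finite set $W_{k-1}$ visited by the
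walk from $\rho$. Its law under $\bP_H$ is supported on $U_{k-1}$, and it is
determined by the first $k-1$ peeling steps. We may therefore choose $x_k$ to
be its most likely value, taking the leftmost one in case of a tie. Since
$\#U_{k-1}\le2k$,
\begin{equation}\label{eq:greedy}
\bP_H(\text{the first vertex visited outside $W_{k-1}$ is $x_k$})
\ge\frac1{2k}.
\end{equation}

Let $N=N(m)=\lceil m(\alpha\beta)^{-2m}\rceil$. By \eqref{eq:find}, the
probability that none of the first $N$ steps finds a trap of order $m$ is at
most $e^{-m}$. By \eqref{eq:W}, $\P(|W_N|>N^2)\le C/N$. Both bounds are
summable in $m$. So almost surely, for all large $m$, some step $k\le N$
finds a trap of order $m$, and $|W_N|\le N^2$.

Fix such $m$ and $k$. The set $W_N$ contains $W_{k-1}$ and the vertices
$x_k=z_1,z_2,\dots,z_{2m}$ of the trap. In particular $\deg(x_k)\le N^2$. If
the walk leaves $W_{k-1}$ at $x_k$ and then spends $m^3$ steps on these
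vertices, it is in $W_N$ at all times $n\le m^3$. By \eqref{eq:greedy},
Lemma~\ref{L:trap} and the strong Markov property,
\[
\bP_H(X_n\in W_N)\ge\frac{e^{-Cm}}{2N^3}\qquad\text{for all }n\le m^3 .
\]
Reversibility, the Cauchy--Schwarz inequality and the bound $N\le e^{Cm}$ now
give
\[
\bP_H(X_{2n}=\rho)=\sum_y\frac{\deg(\rho)}{\deg(y)}\,\bP_H(X_n=y)^2
\ge\frac{\bP_H(X_n\in W_N)^2}{|W_N|}\ge e^{-Cm}.
\]
Taking $m=\lceil n^{1/3}\rceil$ proves the lower bound at all large even
times. For odd times use
$\bP_H(X_{2n+3}=\rho)\ge\bP_H(X_3=\rho)\,\bP_H(X_{2n}=\rho)$. The first factor
is positive because $\rho$ lies on a triangle, so it exceeds $e^{-n^{1/3}}$
for all large $n$.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

\paragraph{Sharpness.}
The lower bound in Theorem~\ref{T:return} shows that the exponent $1/3$ in
Theorem~\ref{T:main} cannot be increased. Being within $\delta n$ of the
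boundary at time $n$ and being at the root at time $n$ thus both have
annealed probability $\exp(-\Theta(n^{1/3}))$.

\paragraph{Other graphs.}
Section~\ref{sec:killed} uses no planarity, stationarity or bound on the
degrees. It gives positive liminf speed from the root on any infinite random
graph which satisfies the conclusions of Lemmas~\ref{L:volume}
and~\ref{L:good} for some $i>0$: apply Proposition~\ref{P:decay} to
$f=\one_{B_{\delta n}(\rho)}$.

\paragraph{Existence of the speed.}
Angel, Nachmias and Ray ask whether $d(X_n,\partial H)/n$ converges to a
constant. Our argument bounds the liminf below by the constant $\delta$, but
does not address convergence. If the limit exists, does
Theorem~\ref{T:main} hold for every $\delta$ below it?

\end{document}
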